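\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\G{\mathbb{G}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\F{\mathcal{F}}
\def\M{\mathcal{M}}
\def\Sph{\mathcal{S}}
\def\U{\mathcal{U}}
\def\sC{\mathsf{C}}
\def\sB{\mathsf{B}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Lk}{Lk}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[A converse to the splitting formulas]{A converse to the splitting formulas\\ for the LMO invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The splitting formulas of Lescop and Massuyeau describe how the Kontsevich--Kuperberg--Thurston and Le--Murakami--Ohtsuki invariants vary under Lagrangian-preserving replacements of rational homology handlebodies. We determine the finite-type theory of these surgeries over the integers, for rational homology $3$-spheres and for rational homology handlebodies of any genus. The universal invariant consists of the LMO functor together with the order and the Witt class of a linking form, and the Witt class cannot be omitted. For rational homology $3$-spheres we obtain a topological characterization: these invariants agree up to degree $n$ if and only if the two manifolds, after a common connected sum, differ by one Brunnian family of $n+1$ Lagrangian-preserving surgeries. We also show that every truncated group-like series of trivalent graphs is the truncation of an LMO invariant.
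\end{abstract}

\maketitle

\section{Introduction}

Let $\Sph$ be the set of \emph{$\Q$-homology $3$-spheres}, that is, of closed oriented $3$-manifolds with the rational homology of $S^3$. It is a commutative monoid under connected sum. The invariant of Le, Murakami \& Ohtsuki \cite{LMO}, in its multiplicative normalization, assigns to $S\in\Sph$ a series $Z(S)=\sum_j Z_j(S)$. Here $Z_j(S)$ lies in the $\Q$-vector space $\A_j(\varnothing)$ of trivalent graphs with $j$ vertices modulo the AS and IHX relations, and $\log Z(S)$ has its terms in the subspaces $\A_j^c(\varnothing)$ of connected graphs. Two basic questions are what the first terms of $Z(S)$ mean topologically, and which finite-type invariants escape $Z$. We answer both for the surgeries of Lescop \cite{Lescop_split}, which are defined as follows.

A \emph{$\Q$-homology handlebody} is a compact oriented $3$-manifold $C'$ with the rational homology of a handlebody. Its \emph{Lagrangian} is the kernel of $H_1(\partial C';\Q)\to H_1(C';\Q)$. Two such manifolds with a common boundary and a common Lagrangian form a \emph{$\Q$-LP pair} $\sC=(C',C'')$. If $C'$ lies in the interior of a $3$-manifold $M$, the \emph{$\Q$-LP surgery} along $\sC$ substitutes $C''$ for $C'$. Let $\sC_1,\dots,\sC_r$ be $\Q$-LP pairs with $C'_1,\dots,C'_r$ disjoint in $M$, and let $M_I$ be the result of the surgeries indexed by $I$. The formal sum
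\[
[M;\sC_1,\dots,\sC_r]:=\sum_{I\subset\{1,\dots,r\}}(-1)^{|I|}\,M_I
\]
is called a \emph{bracket} of length $r$. An invariant with values in an abelian group is \emph{of finite type, of degree at most $n$}, if it vanishes on all brackets of length $n+1$.

We shall need one classical invariant besides $Z$. For $S\in\Sph$, let $[\lambda_S]$ be the class of the linking form of $S$ in the Witt group $W(\Q/\Z)$ of nonsingular symmetric forms on finite abelian groups, and set
\[
w(S):=\big([\lambda_S],\,|H_1(S;\Z)|\big)\ \in\ W(\Q/\Z)\times\Q_{>0}.
\]
For closed manifolds, our main result reads as follows.

\begin{maintheorem}
Let $n\geq 1$. For any $\Q$-homology $3$-spheres $S$ and $S'$, the following statements are equivalent:
\begin{enumerate}
\item[(i)] $w(S)=w(S')$, and $Z_j(S)=Z_j(S')$ for all $j\leq n$;
\item[(ii)] no finite-type invariant of degree at most $n$, with values in any abelian group, distinguishes $S$ from $S'$;
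\item[(iii)] there are a $\Q$-homology $3$-sphere $R$ and $n+1$ disjoint $\Q$-LP surgeries on $S\sharp R$ such that every proper subfamily gives back $S\sharp R$, while the whole family gives $S'\sharp R$.
\end{enumerate}
Moreover, every element of $\bigoplus_{j=1}^n\A_j^c(\varnothing)$ is the truncation of $\log Z(S)$ for some $S\in\Sph$.
\end{maintheorem}

For integral homology $3$-spheres $w$ is trivial, so (iii) characterizes the truncated LMO invariant alone. In general the Witt class is needed: Example \ref{ex:lens} gives two manifolds with the same homology and the same LMO invariant which are separated by an invariant of degree one.

Lescop \cite{Lescop_surgery} asked for the graded space associated with $\Q$-LP surgeries. With rational coefficients, Moussard \cite{Moussard} found the answer for $\Q$-homology $3$-spheres: the finite-type invariants are generated by the $p$-adic valuations of $|H_1|$ and by the Kontsevich--Kuperberg--Thurston invariant. Her proof uses the splitting formulas of \cite{Lescop_split}. Massuyeau \cite{Massuyeau} proved the same formulas for $Z$, so that $Z$ can be used instead. Moussard's theorem is the closest predecessor of ours. What is added here is the treatment of arbitrary coefficients, the topological statement (iii), the realization statement, and the case of manifolds with boundary.

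Statements (ii) and (iii) are modelled on the theory of Goussarov and Habiro \cite{Goussarov,Habiro}, which corresponds to integral homology handlebodies \cite{AL}. In that theory the LMO invariant is universal over $\Q$ \cite{Le,Habiro,CHM}, but the graded groups have an intricate torsion; see for instance \cite{FMS}. We show that all of it disappears when rational handlebodies are allowed, and that the only new torsion comes from the linking form. Our results concern one degree at a time. They do not decide whether the full series $Z$ separates integral homology $3$-spheres, as is conjectured in \cite[Chapter 11]{Problems}, nor do they compute the torsion of the Goussarov--Habiro theory itself.

The facts we use about the LMO functor and Borromean surgeries are collected in \S\ref{sec:review}. In \S\ref{sec:general} we state a version of the equivalence (i)$\Leftrightarrow$(ii) for $\Q$-homology handlebodies, which computes the whole filtered group defined by brackets. It covers knot exteriors in $\Q$-homology $3$-spheres and $\Q$-homology cylinders. Both theorems are proved in \S\ref{sec:proof}, by means of two observations. First, passing to a sublattice in a surgery presentation is a $\Q$-LP surgery, which reduces degree one to the theory of quadratic forms over $\Q$. Second, the leaves of a Borromean surgery can be divided by any integer, so that a relation which holds up to torsion holds exactly. Appendix \ref{sec:types} constructs embeddings with prescribed linking numbers, and Appendix \ref{sec:Witt} shows that $w$ has degree one.

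\medskip\noindent
\emph{Conventions.} Manifolds are oriented. They are considered up to homeomorphisms that preserve the orientation and any given identification of the boundary. Embeddings of $3$-manifolds preserve the orientation. Tensor products are taken over $\Z$.

\section{Review of the LMO functor and of Borromean surgeries}\label{sec:review}

\subsection{The filtration by $\Q$-LP surgeries}

Let $H_g\subset S^3$ be the standard handlebody of genus $g$, obtained by thickening a planar disk with $g$ holes, and let $H_g^*$ be the complementary handlebody. On $\partial H_g$ we have the usual curves $\alpha_1,\dots,\alpha_g$ bounding disks in $H_g$ and $\beta_1,\dots,\beta_g$ bounding disks in $H_g^*$.

Let $\M_g$ be the set of $\Q$-homology handlebodies with boundary $\partial H_g$ whose Lagrangian is spanned by the $\alpha_i$. Every $\Q$-homology handlebody of genus $g$ belongs to $\M_g$ for a suitable identification of its boundary \cite[Lemma 4.3]{Massuyeau}. For $M\in\M_g$, the space $H_1(M;\Q)$ is identified with
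\[
V:=\Q\beta_1\oplus\dots\oplus\Q\beta_g,
\]
and $\hat M:=M\cup H_g^*$ is a $\Q$-homology $3$-sphere. Linking numbers in $M$ are computed in $\hat M$, and we set $w(M):=w(\hat M)$. The map $M\mapsto\hat M$ identifies $\M_0$ with $\Sph$.

Let $\F_r=\F_r(\M_g)$ be the subgroup of the free abelian group $\Z\M_g$ generated by brackets of length $r$, and set $\Gr_r:=\F_r/\F_{r+1}$. Any two elements of $\M_g$ differ by one $\Q$-LP surgery, so $\F_1$ is the augmentation subgroup and $\Gr_0=\Z$.

Suppose that $M\in\M_g$ contains disjoint submanifolds $C_i\in\M_{g_i}$, for $1\leq i\leq r$. Substituting other elements for them defines a homomorphism $\bigotimes_i\Z\M_{g_i}\to\Z\M_g$. It sends tensor products of brackets to brackets, hence it induces
\begin{equation}\label{eq:substitution}
\F_{k_1}(\M_{g_1})\otimes\dots\otimes\F_{k_r}(\M_{g_r})\longrightarrow\F_{k_1+\dots+k_r}(\M_g).
\end{equation}
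Similarly, connected sum makes $\Z\M_g$ a filtered module over the filtered ring $\Z\Sph$, whose unit is $1=S^3$.

\begin{example}\label{ex:torus}
Let $d\geq1$. In the solid torus $H_1$, choose a $0$-framed knot homologous to $d\beta_1$, taking the core if $d=1$. Let $T_d$ be the result of the surgery along this knot. If $m$ is the meridian of the knot, then
\[
H_1(T_d;\Z)=\Z m\oplus(\Z/d)\beta_1\quad\text{and}\quad\alpha_1=\pm d\,m.
\]
Thus $T_1$ is a solid torus and $(T_1,T_d)$ is a $\Q$-LP pair, with Lagrangian $\Q\beta_1$. The corresponding surgery makes the class of the core of $T_1$ divisible by $d$. Surgeries of this kind play a central role in \cite{Moussard}.
\end{example}

\subsection{The splitting formulas}

For $j\geq1$, let $\A_j=\A_j(V)$ be the $\Q$-vector space spanned by Jacobi diagrams with $j$ trivalent vertices, without strut, and with legs colored by $V$, modulo AS, IHX and multilinearity. In degree zero we set
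\[
\A_0:=\Z\cdot\varnothing.
\]
The set $\M_g$ is the set of $\Q$-Lagrangian cobordisms from genus $g$ to genus $0$ in the sense of \cite{CHM}. We denote the ``Y'' part of the LMO functor on this set by $Z=\sum_jZ_j$, where $Z_j:\M_g\to\A_j$ and $Z_0=\varnothing$. For $g=0$ this is the LMO invariant.

For a $\Q$-LP pair $\sC$, the triple-cup product of the closed manifold $C:=(-C')\cup C''$ defines an element $\mu(\sC)\in\Lambda^3H_1(C';\Q)$, which we draw as a combination of Y-shaped diagrams. For $r$ disjoint pairs in $M\in\M_g$, we define $\langle\sC_1,\dots,\sC_r\rangle\in\A_r$ from $\mu(\sC_1)\sqcup\dots\sqcup\mu(\sC_r)$ by summing over all ways of joining some legs in pairs. Two joined legs come from different $C'_i$ and contribute the linking number of their colors. The colors of the other legs are mapped to $V$.

\begin{theorem}[{Massuyeau \cite[Lemmas 3.2 and 4.1]{Massuyeau}}]\label{th:splitting}
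We have $Z_j[M;\sC_1,\dots,\sC_r]=0$ for $j<r$, and $Z_r[M;\sC_1,\dots,\sC_r]=\langle\sC_1,\dots,\sC_r\rangle$.
\end{theorem}

\subsection{Borromean surgeries}

View $H_3$ as a neighborhood of a planar Y-graph $Y$ with three counterclockwise leaves $e_1,e_2,e_3$. Surgery along $Y$, in the sense of \cite{Matveev,Goussarov,Habiro}, defines a $\Q$-LP pair $\sB=(H_3,B'')$ of integral homology handlebodies such that $(-H_3)\cup B''$ is the $3$-torus. We number the leaves so that $\mu(\sB)=e_1\wedge e_2\wedge e_3$. A surgery along a copy of $\sB$ is called \emph{Borromean}, and so is a bracket in which all the surgeries are Borromean. Let $\B_r\subset\F_r$ be the subgroup generated by Borromean brackets of length $r$. We use three known results.

\begin{enumerate}
\item[(B1)] If $(C',C'')$ is a $\Q$-LP pair of integral homology handlebodies, then $C''$ is obtained from $C'$ by finitely many Borromean surgeries. This extension of a theorem of Matveev \cite{Matveev} is due to Habegger \cite{Habegger}; see also \cite[Lemma 4.11]{AL}.
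\item[(B2)] Cut a leaf of $Y$ into two loops by a planar arc starting at its base point. Let $Y',Y''$ be the Y-graphs which use one of these loops in place of that leaf, and let $H_4$ be a neighborhood of the union of $Y$ and the arc. Then $[H_4;Y]-[H_4;Y']-[H_4;Y'']\in\B_2$. This is the ``cutting a leaf'' relation \cite[\S4]{GGP}.
\item[(B3)] Let $\xi\in\Z\M_k$ be a combination of Borromean brackets of length $s$ based on the manifold $H_k$. If $Z_s(\xi)=0$, then $m\xi\in\B_{s+1}$ for some integer $m\geq1$. This is the rational universality of the LMO functor for the Goussarov--Habiro filtration \cite[Theorem 7.11]{CHM}. We need it only for $s=1,2$.
\end{enumerate}

\section{The universal invariant of $\Q$-homology handlebodies}\label{sec:general}

\subsection{Splitting formulas with integral coefficients}

Let $\G$ be the subgroup of $W(\Q/\Z)\times\Q_{>0}$ generated by the values of $w$. We write it multiplicatively. Recall that $W(\Q/\Z)=\bigoplus_pW(\mathbb{F}_p)$. The rank of the $p$-component of $[\lambda_S]$ has the same parity as the $p$-adic valuation of $|H_1(S;\Z)|$, and lens spaces of prime order show that there is no other constraint on $\G$. Therefore
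\[
\G\ \simeq\ \bigoplus_{p\text{ prime}}\Z\ \oplus\bigoplus_{p\text{ odd prime}}\Z/2.
\]
Let $\mathfrak{I}$ be the augmentation ideal of the group ring $\Z[\G]$. For $n\geq0$ we define
\[
\U_n:=\bigoplus_{j=0}^n\frac{\Z[\G]}{\mathfrak{I}^{\,n+1-j}}\otimes\A_j,
\qquad
U_n(M):=\sum_{j=0}^nw(M)\otimes Z_j(M)\ \in\U_n,
\]
and we extend $U_n$ linearly to $\Z\M_g$. We filter $\U_n$ by placing $\mathfrak{I}^i\otimes\A_j$ in filtration $i+j$. For $r\leq n$ we get
\[
\Gr_r\U_n=\bigoplus_{i+j=r}\mathfrak{I}^i/\mathfrak{I}^{i+1}\otimes\A_j.
\]
By Lemma \ref{lem:Witt}, the surgery along a $\Q$-LP pair $\sC$ multiplies $w$ by an element $w(\sC)\in\G$ which does not depend on the embedding.

\begin{lemma}\label{lem:leading}
The map $U_n$ preserves the filtrations; in particular it vanishes on $\F_{n+1}$. For $r\leq n$, the image of $[M;\sC_1,\dots,\sC_r]$ in $\Gr_r\U_n$ is
\begin{equation}\label{eq:leading}
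\sum_{J\subset\{1,\dots,r\}}\ \prod_{i\notin J}\big(1-w(\sC_i)\big)\otimes\big\langle(\sC_i)_{i\in J}\big\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Set $w_i:=w(\sC_i)$, and let $t_i$ be a formal variable recording the $i$-th surgery. Expanding $\prod_i(1-w_it_i)=\prod_i\big((1-w_i)+w_i(1-t_i)\big)$ gives
\[
\sum_I(-1)^{|I|}\,w(M_I)\otimes Z(M_I)
=\sum_Jw(M)\prod_{i\notin J}(1-w_i)\prod_{i\in J}w_i\otimes Z\big[M;(\sC_i)_{i\in J}\big].
\]
Now apply Theorem \ref{th:splitting} to each term.
\end{proof}

\subsection{Statement of the general theorem}

\begin{theorem}\label{th:general}
For all $g\geq0$ and $n\geq0$, the map $U_n$ induces an isomorphism of abelian groups
\[
\Z\M_g/\F_{n+1}\stackrel{\simeq}{\longrightarrow}\U_n.
\]
Moreover $\F_n/\F_{n+1}\simeq\bigoplus_{i+j=n}\mathfrak{I}^i/\mathfrak{I}^{i+1}\otimes\A_j$.
\end{theorem}

In other words, an invariant $\M_g\to A$ of degree at most $n$ is the composition of $U_n$ with a unique homomorphism $\U_n\to A$, whatever the abelian group $A$. For example $\Gr_1\simeq\G\oplus\Lambda^3V$. Taking $g=0$ and tensoring with $\Q$, we recover the description of \cite{Moussard}. The summands of $\U_n$ with $j\geq1$ are $\Q$-vector spaces, and $w$ is trivial on integral homology handlebodies. Hence we obtain the following.

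\begin{corollary}
A finite-type invariant of $\M_g$ with values in a finitely generated abelian group is a function of $w$. An integral combination of integral homology handlebodies in $\M_g$ belongs to $\F_{n+1}$ if and only if it is annihilated by $Z_0,\dots,Z_n$.
\end{corollary}

\begin{example}\label{ex:lens}
Consider the connected sums
\[
S:=9\,L(15,1)\ \sharp\ 4\,L(15,-1),\qquad S':=13\,L(15,2).
\]
Both have first homology $(\Z/15)^{13}$. By Bar-Natan \& Lawrence \cite{BL}, $\log Z(L(p,q))$ is the sum of a series depending only on $p$ and of a universal multiple of the Dedekind sum $s(q,p)$. Since $s(\pm1,15)=\pm91/90$ and $s(2,15)=7/18$, the Dedekind sums add up to $91/18$ in both cases. So $Z(S)=Z(S')$. However, the $5$-primary parts of $\lambda_S$ and $\lambda_{S'}$ are forms of rank $13$ over $\mathbb{F}_5$ whose determinants differ by the non-square $2^{13}$. So $w(S)\neq w(S')$.
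\end{example}

\section{Proof of the theorems}\label{sec:proof}

We first find generators for the groups $\Gr_r$ and enough relations among them. Then we prove the theorem of the Introduction, and we use the closed case to prove Theorem \ref{th:general}. The \emph{type} of an embedding of handlebodies is defined in Appendix \ref{sec:types}: it records the linking numbers and the classes in $V$ of the cores.

\subsection{Degree one}

\begin{lemma}\label{lem:degree_one}
If $M,M'\in\M_g$ satisfy $w(M)=w(M')$, then $M-M'\in\F_2+\B_1$.
\end{lemma}

\begin{proof}
Set $Q:=\Z\M_g/(\F_2+\B_1)$. Call \emph{presentation} a free abelian group $P$ of finite rank, equipped with a nondegenerate symmetric bilinear form $b:P\times P\to\Z$ and with vectors $u_1,\dots,u_g\in P\otimes\Q$ such that
\[
b(u_i,P)\subset\Z\quad\text{and}\quad b(u_i,u_j)=0\quad\text{for all }i,j.
\]
A subgroup of finite index in $P$ is again a presentation, with the same $b$ and the same $u_i$.

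\smallskip
\emph{Step 1: a presentation defines an element $v(P)\in Q$.}
Choose a basis $(e_k)$ of $P$, and a framed oriented link $L\subset H_g$ with linking matrix $b(e_k,e_l)$ such that $[L_k]=\sum_jb(u_j,e_k)\beta_j$. Let $M_L$ be the result of the surgery on $H_g$ along $L$. The group $H_1(H_g\setminus L;\Z)$ is free on the $\beta_j$ and the meridians $m_k$ of $L$. In this group $\alpha_i=\pm\sum_lb(u_i,e_l)m_l$, and the framing curve of $L_k$ is
\[
\sum_lb(e_k,e_l)\,m_l+\sum_jb(e_k,u_j)\,\beta_j.
\]
As $b$ is nondegenerate, the $\beta_j$ form a basis of $H_1(M_L;\Q)$, in which $\alpha_i=\mp\sum_jb(u_i,u_j)\beta_j$. Thus the isotropy of the $u_i$ says exactly that $M_L\in\M_g$. Conversely, by the Lickorish--Wallace theorem, any $M\in\M_g$ is obtained by surgery along a framed link in $H_g$. The linking matrix is nondegenerate because $\hat M$ is a $\Q$-homology $3$-sphere, so $M$ comes from a presentation.

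Let $v(P)$ be the class of $M_L$ in $Q$. For a fixed basis, the exteriors of two choices of $L$ are related by Borromean surgeries, by Lemma \ref{lem:uniqueness} and (B1). A change of basis is realized by handle slides and by reorienting and renumbering the components. Hence $v(P)$ is well defined.

\smallskip
\emph{Step 2: passing to a sublattice.}
Replacing $e_k$ by $de_k$ amounts to replacing $L_k$ by a satellite in its tubular neighborhood, with the framed pattern of Example \ref{ex:torus}. The effect on $M_L$ is the $\Q$-LP surgery $(T_1,T_d)$ on the $k$-th surgery solid torus. Two such surgeries with different values of $k$ are disjoint. Hence, for $P_1:=\langle de_1,e_2,e_3,\dots\rangle$ and $P_2:=\langle e_1,d'e_2,e_3,\dots\rangle$, we have
\begin{equation}\label{eq:modular}
v(P)-v(P_1)=v(P_2)-v(P_1\cap P_2).
\end{equation}

Assume that $P$ has rank $m\geq2$, and let $p$ be a prime. Since $SL_m(\Z)\to SL_m(\mathbb{F}_p)$ is onto, any two distinct subgroups $P_1,P_2$ of index $p$ have the above form in some basis. There is a third subgroup $P_3$ of index $p$ containing $P_1\cap P_2$, and \eqref{eq:modular} gives
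\[
v(P)-v(P_1)=v(P_3)-v(P_1\cap P_2)=v(P)-v(P_2).
\]
So $c_p(P):=v(P)-v(P_1)$ does not depend on the subgroup $P_1$ of index $p$. Next let $P_2\subset P$ be any subgroup of prime index $d'$. Choosing a basis adapted to $P_2$ and taking $d=p$ in \eqref{eq:modular}, we get $c_p(P)=c_p(P_2)$. It follows that $c_p$ takes the same value on all subgroups of finite index in $P$. Therefore, if $P''\subset P$ has index $\prod_pp^{a_p}$, then
\begin{equation}\label{eq:index}
v(P)=v(P'')+\sum_pa_p\,c_p(P'').
\end{equation}

\smallskip
\emph{Step 3: conclusion.}
Choose presentations $(P,b,u_i)$ of $M$ and $(P',b',u'_i)$ of $M'$. For each $i$, add to the surgery link of $M$ a $0$-framed knot homologous to $\beta_i$, algebraically unlinked from the other components, together with a $0$-framed meridian of it. This does not change $M$. It adds an orthogonal hyperbolic plane to $P$, and it adds a nonzero isotropic vector of this plane to $u_i$. So we may assume that the $u_i$ are linearly independent, and likewise the $u'_i$.

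Up to a universal sign, the linking form of $\hat M$ is the discriminant form of $b$. Taking discriminant forms gives the classical exact sequence
\[
0\longrightarrow\Z\cdot\langle1\rangle\longrightarrow W(\Q)\longrightarrow W(\Q/\Z)\longrightarrow0,
\]
see \cite[Chapter IV]{MH} and \cite{AHV}. Since $[\lambda_{\hat M}]=[\lambda_{\hat M'}]$, we can add split $(\pm1)$-framed unknots so that $b$ and $b'$ have the same class in $W(\Q)$ and the same rank, which is at least $2$. By Witt's cancellation and extension theorems, there is then an isometry $P\otimes\Q\simeq P'\otimes\Q$ sending $u_i$ to $u'_i$ for all $i$. We use it to identify the two spaces. Since
\[
|\det b|=|H_1(\hat M;\Z)|=|H_1(\hat M';\Z)|=|\det b'|,
\]
the presentation $P'':=P\cap P'$ has the same index in $P$ and in $P'$. By \eqref{eq:index}, we conclude that $v(P)=v(P')$.
\end{proof}

\begin{lemma}\label{lem:generation}
The group $\Gr_r$ is generated by the elements $(1-S_1)\cdots(1-S_i)\cdot\xi$, where $0\leq i\leq r$, $S_1,\dots,S_i\in\Sph$ and $\xi\in\B_{r-i}$. Here $\B_0=\Z\M_g$.
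\end{lemma}

\begin{proof}
Let $C',C''\in\M_k$. By Lemma \ref{lem:degree_one}, we have $C'\equiv H_k\sharp\hat C'$ modulo $\F_2+\B_1$, and similarly for $C''$. So, modulo $\F_2(\M_k)$, the difference $C'-C''$ is a combination of Borromean brackets of length one and of elements $(1-S)\cdot H_k$. A bracket of length $r$ is the image of a tensor product $\bigotimes_i(C'_i-C''_i)$ under a substitution map, and the lemma follows from \eqref{eq:substitution}.
\end{proof}

\subsection{Borromean brackets}

The next lemma extends the surgery map of clasper calculus \cite{Habiro,GGP} to diagrams with rational coefficients. The point is that its target is not tensored with $\Q$.

\begin{lemma}\label{lem:psi}
For $r\geq1$ there is a homomorphism $\psi_r:\A_r\to\Gr_r$ which has the same image as $\B_r$ and satisfies $Z_r\circ\psi_r=\operatorname{id}$. If $g=0$, then $\psi_{r+s}(D\sqcup D')=\psi_r(D)\,\psi_s(D')$ for all $D\in\A_r$ and $D'\in\A_s$.
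\end{lemma}

\begin{proof}
Call \emph{colored space} a $\Q$-vector space $E$ with a symmetric bilinear form $\ell$, possibly degenerate, and a linear map $h:E\to V$. Let $x_1,\dots,x_{3r}\in E$. By Lemma \ref{lem:existence}, there is an embedding of $r$ copies of $H_3$ in some $M\in\M_g$ whose type, in the basis formed by the $3r$ leaves, is given by the numbers $\ell(x_a,x_b)$ and the vectors $h(x_a)$. Let
\[
\phi(x_1,\dots,x_{3r})\in\Gr_r
\]
be the class of the corresponding Borromean bracket. By Lemma \ref{lem:uniqueness}, two choices of the embedding give brackets whose difference is a bracket of length $r+1$. So $\phi$ depends only on the $\ell(x_a,x_b)$ and the $h(x_a)$. It is invariant under permutations of the $r$ triples, and its values generate the image of $\B_r$.

\smallskip
\emph{Step 1: additivity.}
Suppose that $x_a=x'+x''$. Embed $H_4$ and $r-1$ copies of $H_3$ with the type given by $x',x''$ and the other $x_b$. The three planar Y-graphs of (B2) then have the types given by $x'+x''$, by $x'$ and by $x''$ respectively; see \eqref{eq:composition}. By (B2) and \eqref{eq:substitution}, $\phi$ is additive in each variable. Hence it factors through the tensor power $E^{\otimes3r}$, which is the same over $\Z$ as over $\Q$. In particular, a rational factor can be moved from any variable to any other. We also obtain the following rule.
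\begin{itemize}
\item[$(*)$] If $h(x_a)=0$ and $x_a$ is orthogonal to all of $x_1,\dots,x_{3r}$, then $\phi(x_1,\dots,x_{3r})=0$.
\end{itemize}
Indeed, replacing $x_a$ by $0$ does not change the type in this case.

\smallskip
\emph{Step 2: the AS and IHX relations.}
Let $\tau$ be a permutation of $\{1,2,3\}$. Let $e,e'$ be a standard basis of a hyperbolic plane which is added orthogonally to $E$, with $h(e)=h(e')=0$. We claim that the following expressions vanish for all $y_i\in E$ and for all choices in $E$ of the remaining variables, which are indicated by dots:
\begin{align*}
\rho_1&:=\phi(y_1,y_2,y_3,\dots)-\operatorname{sgn}(\tau)\,\phi(y_{\tau(1)},y_{\tau(2)},y_{\tau(3)},\dots),\\
\rho_2&:=\phi(y_1,y_2,e,\,e',y_3,y_4,\dots)+\phi(y_2,y_3,e,\,e',y_1,y_4,\dots)\\
&\qquad+\phi(y_3,y_1,e,\,e',y_2,y_4,\dots).
\end{align*}
Fix $s\in\{1,2\}$ and set $k:=s+2$. Consider first the model case in $\M_k$, where there is no further variable and where the $y_i$ span a totally isotropic space with $h(y_i)=\beta_i$. The types occurring in $\rho_s$ are then integral, so Lemma \ref{lem:existence} realizes them in $H_k$ itself. This gives a combination $\xi$ of Borromean brackets of length $s$ based on $H_k$. By Theorem \ref{th:splitting}, $Z_s(\xi)$ is an instance of the AS or IHX relation, hence zero. By (B3), there is $m\geq1$ such that $m\xi\in\F_{s+1}(\M_k)$.

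In the general case, embed $H_k$ and $r-s$ copies of $H_3$ with the type given by the $y_i$ and the remaining variables. Substitute $\xi$ for $H_k$ and $H_3-B''$ for each $H_3$. By \eqref{eq:composition} the result represents $\rho_s$, and \eqref{eq:substitution} shows that $m\rho_s=0$. The integer $m$ does not depend on the variables. Therefore, by Step 1,
\[
\rho_s(y_1,y_2,\dots)=m\,\rho_s(y_1/m,y_2,\dots)=0.
\]

\smallskip
\emph{Step 3: definition of $\psi_r$.}
Let $D$ be a Jacobi diagram without strut and with $r$ trivalent vertices. List the half-edges at these vertices as $x_1,\dots,x_{3r}$, vertex by vertex and following the cyclic orders. Take them as the basis of a colored space as follows. Set $\ell(x_a,x_b)=1$ if $x_a$ and $x_b$ are the two halves of an edge, and let $h(x_a)$ be the color of the leg if $x_a$ leads to a leg. All other values of $\ell$ and $h$ on the basis are zero. For $c\in\Q$, set
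\[
\psi_r(c\,D):=\phi(cx_1,x_2,\dots,x_{3r}).
\]
By Steps 1 and 2, this is independent of the listing, it is additive in $c$, and it annihilates every rational multiple of an AS, IHX or multilinearity relation. So $\psi_r$ is a well-defined homomorphism. In Theorem \ref{th:splitting}, the only way of joining legs that can contribute to $Z_r\psi_r(cD)$ is the one which rebuilds $D$. Hence $Z_r\psi_r(cD)=cD$, both sides being zero if $D$ has a looped edge. The multiplicativity for $g=0$ is seen by taking connected sums.

\smallskip
\emph{Step 4: the image of $\psi_r$.}
Consider an arbitrary type, given by a symmetric matrix $(\ell_{ab})$ and vectors $h_a\in V$. Let $E$ be the orthogonal sum of isotropic lines $\Q z_a$, of hyperbolic planes $\langle y_{ab},y_{ba}\rangle$ for $a<b$, and of hyperbolic planes $\langle s_a,t_a\rangle$. Set $h(z_a):=h_a$, and let $h$ vanish on the planes. The vectors
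\[
x_a:=z_a+\sum_{b<a}y_{ab}+\sum_{b>a}\ell_{ab}\,y_{ab}+s_a+\tfrac12\ell_{aa}\,t_a
\]
have the given type. Expand $\phi(x_1,\dots,x_{3r})$ by additivity. By $(*)$, a term vanishes if it contains some $s_a$ or $t_a$, or if it contains $y_{ab}$ without $y_{ba}$. Each of the other terms has the form $\psi_r(cD)$. So $\psi_r$ and $\B_r$ have the same image.
\end{proof}

\subsection{The closed case}\label{subsec:closed}

Let $G$ be the Grothendieck group of the monoid $\Sph$, written additively. By the uniqueness of prime decompositions \cite{Milnor}, $\Sph$ embeds in $G$. Let $\pi:\Z\Sph\to G$ be the linear extension of this embedding, and set $G_r:=\pi(\F_r)$. Then $G_1=G$, and
\begin{equation}\label{eq:products}
\pi(xy)=0\quad\text{for all }x,y\in\F_1.
\end{equation}
Let $z_j$ be the projection of $Z_j$ to $\A_j^c(\varnothing)$ along the disconnected graphs. It is the term of degree $j$ in $\log Z$, and it is additive under connected sum.

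\begin{lemma}\label{lem:additive}
For $n\geq1$, the map $(w,z_1,\dots,z_n)$ induces an isomorphism
\[
G/G_{n+1}\stackrel{\simeq}{\longrightarrow}\G\times\bigoplus_{j=1}^n\A_j^c(\varnothing).
\]
\end{lemma}

\begin{proof}
The homomorphism $w$ is trivial on $G_2$ by Lemma \ref{lem:Witt}, and $z_j$ vanishes on $G_{j+1}$ by Theorem \ref{th:splitting}. So it suffices to examine the successive quotients.

Since $\A_1(\varnothing)=0$, Lemma \ref{lem:psi} gives $\B_1\subset\F_2$. Every element of $G$ is a difference $\pi(S-S')$. Hence Lemma \ref{lem:degree_one} shows that $w:G/G_2\to\G$ is injective, and it is onto by definition.

Let $r\geq2$. By Lemma \ref{lem:generation} and \eqref{eq:products}, the map $\pi\psi_r:\A_r(\varnothing)\to G_r/G_{r+1}$ is onto. It annihilates disconnected graphs, by \eqref{eq:products} and the multiplicativity of $\psi$. So its restriction to $\A_r^c(\varnothing)$ is onto. This restriction has $z_r$ as a left inverse, hence $z_r:G_r/G_{r+1}\to\A_r^c(\varnothing)$ is an isomorphism.
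\end{proof}

Next we turn a relation in $G$ into a family of surgeries. The use of connected sums for this purpose is in the spirit of Goussarov's work on $n$-equivalence \cite{Goussarov}.

\begin{lemma}\label{lem:Brunnian}
If $\pi(S'-S)\in G_{n+1}$, then statement \emph{(iii)} of the Introduction holds. If \emph{(iii)} holds, then $S'-S\in\F_{n+1}$.
\end{lemma}

\begin{proof}
A family of $n+1$ disjoint $\Q$-LP surgeries on some $R\in\Sph$ defines a function $\{0,1\}^{n+1}\to G$, which sends the indicator of $I$ to $\pi(R_I)$. Let $\mathcal{K}$ be the set of functions that differ from such a function by a constant.

The set $\mathcal{K}$ is closed under addition. Indeed, we can take the connected sum of two manifolds and join their $i$-th handlebodies by a tube, for every $i$. It is also closed under the substitutions $x_i\mapsto0$, $x_i\mapsto1$ and $x_i\mapsto1-x_i$. These replace the pair $(C'_i,C''_i)$ by $(C'_i,C'_i)$, $(C''_i,C''_i)$ and $(C''_i,C'_i)$ respectively. Now
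\[
-f=f|_{x_i\mapsto1-x_i}-f|_{x_i\mapsto0}-f|_{x_i\mapsto1}.
\]
By induction on the number of variables on which $f$ depends, we deduce that $\mathcal{K}$ is a group.

Let $f$ come from a family $\sC_1,\dots,\sC_{n+1}$ in $R$. For a set $J$ of indices, let $f_J\in\mathcal{K}$ be obtained from $f$ by setting $x_i=0$ for all $i\notin J$. The function $\sum_J(-1)^{|J|}f_J$ vanishes as soon as one coordinate is zero, and its value at $(1,\dots,1)$ is $\pi[R;\sC_1,\dots,\sC_{n+1}]$. It follows that $\mathcal{K}$ contains the function $x_1\cdots x_{n+1}\,\gamma$ for every $\gamma\in G_{n+1}$.

Take $\gamma=\pi(S'-S)$. Since $\Sph$ embeds in $G$, we obtain a family in some $R\in\Sph$ such that $R_I=R$ for every proper subset $I$, and $S\sharp R_{\{1,\dots,n+1\}}=S'\sharp R$. Viewed in $S\sharp R$, this family satisfies (iii).

Conversely, the bracket of a family as in (iii) is $\pm(S'-S)R$. As $(1-R)^{n+1}\in\F_{n+1}$, the element $R$ is invertible in the ring $\Z\Sph/\F_{n+1}$. Hence $S'-S\in\F_{n+1}$.
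\end{proof}

\begin{proof}[Proof of the theorem of the Introduction]
By Lemma \ref{lem:additive}, (i) implies that $\pi(S'-S)\in G_{n+1}$. So Lemma \ref{lem:Brunnian} gives (i)$\Rightarrow$(iii)$\Rightarrow$(ii). Finally (ii)$\Rightarrow$(i), because $w$ has degree one and $Z_j$ has degree at most $j$.

It remains to prove the last assertion. Set $z:=(z_1,\dots,z_n)$. By Lemma \ref{lem:additive}, the monoid $z(\Sph)$ generates $\bigoplus_{j=1}^n\A_j^c(\varnothing)$ as a group, so it is enough to show that it contains the opposite of each of its elements. Let $\Lambda\subset z(\Sph)$ be the image of the integral homology $3$-spheres. It is a group, since these manifolds form a group modulo $Y_{n+1}$-equivalence \cite{Goussarov,Habiro}, a relation which preserves $z$. For a connected graph $D$ with $j$ vertices, $\psi_j(D)$ is represented by a Borromean bracket based on $S^3$. Hence $\Lambda$ spans $\bigoplus_{j=1}^n\A_j^c(\varnothing)$ over $\Q$. If $x\in z(\Sph)$, we therefore have $mx\in\Lambda$ for some $m\geq1$, and $-x=(m-1)x+(-mx)$ belongs to $z(\Sph)$.
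\end{proof}

\begin{remark}
The manifold $R$ cannot be omitted from (iii). For $n=1$, statement (i) holds for $S^3$ and the Poincar\'e sphere. A family as in (iii) with $R=S^3$ would involve only integral homology handlebodies. This is impossible, since the Rochlin invariant has degree one for such surgeries \cite{Habiro,AL}.
\end{remark}

\subsection{Proof of the general theorem}

The case $n=0$ is clear, so let $n\geq1$. Every $S\in\Sph$ is a unit in $\Z\Sph/\F_{n+1}$. This gives a homomorphism from $G$ to the group of units, which is trivial on $G_{n+1}$ by Lemma \ref{lem:Brunnian}. We restrict it to the factor $\G$ of $G/G_{n+1}$ provided by Lemma \ref{lem:additive}, and we obtain a ring homomorphism
\[
\sigma:\Z[\G]\longrightarrow\Z\Sph/\F_{n+1}.
\]
It preserves augmentations, so it maps $\mathfrak{I}^i$ into the image of $\F_i$. By the same two lemmas for $n=1$, we have
\begin{equation}\label{eq:sigma}
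\sigma(w(S))\equiv S\pmod{\F_2}\qquad\text{for all }S\in\Sph.
\end{equation}

Let $\psi_0:\A_0\to\Gr_0(\M_g)$ be the identity of $\Z$. Since $\Z\M_g$ is a filtered $\Z\Sph$-module, we get for every $r\leq n$ a homomorphism
\[
\Psi_r:\Gr_r\U_n=\bigoplus_{i+j=r}\mathfrak{I}^i/\mathfrak{I}^{i+1}\otimes\A_j\longrightarrow\Gr_r(\M_g),
\qquad a\otimes D\longmapsto\sigma(a)\cdot\psi_j(D).
\]
Its source is generated by the elements
\[
x=(1-w(S_1))\cdots(1-w(S_i))\otimes D,
\]
and \eqref{eq:sigma} gives $\Psi_r(x)=(1-S_1)\cdots(1-S_i)\cdot\psi_j(D)$. So $\Psi_r$ is onto, by Lemmas \ref{lem:generation} and \ref{lem:psi}.

The element $\Psi_r(x)$ is a combination of brackets, each made of the $i$ connected sums with $S_1,\dots,S_i$ and of $j$ Borromean surgeries. A connected sum is a $\Q$-LP surgery of genus zero, so it has $\mu=0$. On the other hand $w(\sB)=1$, since a Borromean surgery on $S^3$ gives an integral homology $3$-sphere. Thus the only subset $J$ that contributes to \eqref{eq:leading} is the set of Borromean surgeries. We deduce that
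\[
(\Gr_rU_n)\big(\Psi_r(x)\big)=(1-w(S_1))\cdots(1-w(S_i))\otimes Z_j\psi_j(D)=x.
\]
Hence $\Psi_r$ is bijective, with inverse $\Gr_rU_n$, for all $r\leq n$. Since both filtrations are finite, $U_n$ induces an isomorphism $\Z\M_g/\F_{n+1}\to\U_n$. This proves Theorem \ref{th:general}. \qed

\begin{remark}
The last computation uses nothing about $Z$ except Theorem \ref{th:splitting}. So Theorem \ref{th:general} remains true for any invariant that satisfies the splitting formulas. By \cite{Lescop_split}, this applies for $g=0$ to the Kontsevich--Kuperberg--Thurston invariant, which can therefore replace $Z$ in statement (i).
\end{remark}

\appendix

\section{Embeddings with prescribed linking numbers}\label{sec:types}

\subsection{Definition}

Let $N$ be a disjoint union of standard handlebodies $H_{k_1},\dots,H_{k_r}$. For disjoint oriented knots $K,K'\subset N$, let $\Lk_0(K,K')$ be their linking number in $S^3$ if they lie in the same component, and $0$ otherwise. Let $f:N\to\Int(M)$ be an embedding, with $M\in\M_g$. If $K$ is changed by the boundary of a $2$-chain in $N$, then $\Lk_{\hat M}(fK,fK')$ and $\Lk_0(K,K')$ both change by the intersection number of that chain with $K'$. So there is a symmetric bilinear form $\ell_f$ on $H_1(N;\Q)$ such that
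\[
\Lk_{\hat M}(fK,fK')=\Lk_0(K,K')+\ell_f([K],[K']).
\]
Let $h_f:H_1(N;\Q)\to V$ be the map induced by $f$. The pair $(\ell_f,h_f)$ is the \emph{type} of $f$.

The form $\ell_{f'}$ is defined in the same way for an embedding $f':N'\to N$ between two such unions, using $\Lk_0$ on both sides. It is immediate that
\begin{equation}\label{eq:composition}
\ell_{f\circ f'}(x,y)=\ell_{f'}(x,y)+\ell_f(f'_*x,f'_*y),\qquad h_{f\circ f'}=h_f\circ f'_*.
\end{equation}
If $f'$ is the thickening of an inclusion of planar surfaces, then $\ell_{f'}=0$.

\subsection{Existence and uniqueness}

\begin{lemma}\label{lem:existence}
Let $\ell$ be a symmetric bilinear form on $H_1(N;\Q)$ and let $h:H_1(N;\Q)\to V$ be linear. Then $(\ell,h)$ is the type of an embedding of $N$ in some $M\in\M_g$. If $\ell$ and $h$ have integral matrices in the standard bases, one can take $M=H_g$.
\end{lemma}

\begin{proof}
A standard handlebody is a boundary connected sum of solid tori. So it suffices to find a framed oriented link $L$ with a prescribed linking matrix and prescribed classes $[L_a]\in V$. By changing crossings and framings, we can add any integral symmetric matrix to the linking matrix. This settles the integral case.

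In general, perform the surgery $(T_1,T_d)$ on the $g$ cores of $H_g$. If $d$ is divisible enough, the prescribed classes are represented by knots in the resulting manifold. It remains to correct the linking matrix modulo $\Z$. Take a connected sum with a lens space containing a knot $K$ of self-linking $1/d'$ modulo $\Z$, and add $x_a$ times $K$ to $L_a$, where $x_a\in\Z$. This does not change the classes in $V$, and it adds $(x_ax_b/d')_{a,b}$ to the linking matrix modulo $\Z$. Every symmetric matrix over $\Q/\Z$ is a sum of matrices of this kind.
\end{proof}

The next argument is the rational form of one used by Auclair \& Lescop \cite{AL}; see also \cite{Moussard}.

\begin{lemma}\label{lem:uniqueness}
Let $f:N\to M$ and $f':N\to M'$ be embeddings of the same type. Then $(M',f')$ is obtained from $(M,f)$ by one $\Q$-LP surgery disjoint from $f(N)$. If $M=M'=H_g$, the $\Q$-LP pair consists of integral homology handlebodies.
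\end{lemma}

\begin{proof}
Let $N^+$ be the union of $N$, of a collar $\partial H_g\times[0,1]$, and of one $1$-handle joining each component of $N$ to the inner side of the collar. Extend $f$ and $f'$ to embeddings of $N^+$, so that $M=N^+\cup X$ and $M'=N^+\cup X'$ with $\partial X=\partial X'$. The union $H_g^*\cup N^+$ is a handlebody. By Alexander duality in $\hat M$, the manifold $X$ is a $\Q$-homology handlebody, and it is an integral one if $\hat M=S^3$. Moreover, a class of $H_1(\partial X;\Q)$ vanishes in $X$ if and only if it has zero linking number with all cycles in the interiors of $H_g^*$ and $f(N)$.

Now $H_1(\partial X;\Q)$ is generated by cycles of $\partial H_g$ and of $f(\partial N)$. Linking numbers between cycles of $f(N)$ are determined by $\ell_f$. The linking pairing between $H_1(M;\Q)=V$ and $H_1(H_g^*;\Q)=\bigoplus_i\Q\alpha_i$ is given, up to a universal sign, by the intersection form of $\partial H_g$. So the other linking numbers are determined by $h_f$. Hence $X$ and $X'$ have the same Lagrangian. After removing collars, $(X,X')$ is the required pair.
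\end{proof}

\section{The linking form under $\Q$-LP surgery}\label{sec:Witt}

The part of the following lemma that concerns $|H_1|$ is due to Moussard \cite{Moussard}. We include a proof of it for completeness.

\begin{lemma}\label{lem:Witt}
For every $\Q$-LP pair $\sC=(C',C'')$ there is an element $w(\sC)\in\G$ with the following property. If $S'$ is obtained from $S\in\Sph$ by the surgery along $\sC$, for any embedding $C'\subset S$, then $w(S')=w(S)\,w(\sC)$. In particular, $w$ is of finite type, of degree one.
\end{lemma}

\begin{proof}
Set $\Sigma:=\partial C'$ and $X:=S\setminus\Int(C')$. Let $L\subset H_1(\Sigma;\Z)$ be the group of integral points of the common Lagrangian. It maps injectively to $H_1(X;\Z)$ with finite cokernel. The group $H_2(C',\Sigma;\Z)$ is identified with a subgroup $L'$ of finite index in $L$. By excision, the pair $(S,X)$ gives an exact sequence
\[
0\longrightarrow L'\longrightarrow H_1(X;\Z)\longrightarrow H_1(S;\Z)\longrightarrow H_1(C',\Sigma;\Z)\longrightarrow0.
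\]
Therefore
\[
|H_1(S;\Z)|=[H_1(X;\Z):L]\cdot[L:L']\cdot|H_1(C',\Sigma;\Z)|.
\]
The first factor is the same for $S$ and $S'$, and the others do not involve $X$. So the ratio of the two orders depends only on $\sC$.

For the Witt class, let $C=(-C')\cup C''$. Glue $S\times[0,1]$ to $C\times[0,1]$ by identifying $C'\times\{1\}$ with $(-C')\times\{1\}$. We obtain a compact oriented $4$-manifold $W$ with boundary $S'\sqcup(-S)\sqcup(-C)$. The map $H_1(C';\Q)\to H_1(C;\Q)$ is injective, because the two Lagrangians agree. By the Mayer--Vietoris sequence, $H_2(C;\Q)\to H_2(W;\Q)$ is then onto. Thus the rational intersection form of $W$ is zero.

By a theorem of Alexander, Hamrick \& Vick \cite{AHV}, the Witt class of the linking form on the torsion of $H_1(\partial W;\Z)$ is, up to sign, the image under $W(\Q)\to W(\Q/\Z)$ of the nondegenerate part of this intersection form. Hence $[\lambda_{S'}]=[\lambda_S]+[\lambda_C]$, where $\lambda_C$ is the torsion linking form of $C$. The last term depends only on $\sC$.
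\end{proof}

\end{document}
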